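# Indefinite Summation in Three Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm which decides whether a hypergeometric term in three discrete variables has the form $\Delta_1g_1+\Delta_2g_2+\Delta_3g_3$. This settles the three-variable case of the problem of extending Gosper's algorithm to multiple sums. In two variables we decide the same question in difference modules of arbitrary rank. The terms $g_i$ may need poles on hyperplanes which do not occur in the input. We control these hyperplanes by an effective Bertini theorem for holonomic modules on a torus, valid in every dimension.

## 1 Introduction

Gosper's algorithm [Go] decides whether a hypergeometric term in one variable is the difference of another such term. It is the basis of creative telescoping [Ze]. The search for an analogue for multiple sums goes back to Andrews and Paule [AP]. Chen and Kauers [CK, Problem 9] ask for an algorithm which decides whether a given hypergeometric term in $n$ variables equals $\Delta_1g_1+\dots+\Delta_ng_n$ with hypergeometric $g_i$.

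For rational functions the problem is solved in [CS, HW] for $n=2$ and in [CDF] for all $n$. The recent paper [CDFW] treats rational functions under ordinary and $q$-shifts, and names the hypergeometric case as the long-term aim. For double hypergeometric sums, Chen, Hou and Mu [CHM] bound some factors of the denominators of the $g_i$ and estimate the others. The methods of [WZ, Ch] produce recurrences for multiple sums, but do not decide summability.

We solve the problem for all hypergeometric terms in three variables. The proof passes through difference modules of higher rank in two variables, and we solve the problem for these as well. They describe P-recursive summands, such as products of binomial coefficients and harmonic numbers. As a consequence, telescopers of minimal order can be computed for hypergeometric triple sums; for rational double sums this was done in [CHHLW]. The problem for $n\geq4$ is not solved here, and we make no claim of efficiency.

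Our starting point is the method of Herlemont and Ogievetsky [HO], who solved the over-determined finite-difference system governing the rings of $\mathbf h$-deformed differential operators. They decompose the unknown function into partial fractions, group the poles into families of parallel hyperplanes, and use the fact that an extreme member of a family has nothing to cancel against. In one variable this argument goes back to [Ab, Go]. We use it to control poles along surfaces and lines. It does not by itself limit the *directions* of the polar hyperplanes. For that we pass to the torus dual to the lattice of shifts, as in [LS], and apply the same argument to extreme monomials. The outcome, Theorem 3.6, is an analogue for differential equations of the toric Bertini theorems for finite covers [Za, FMZ]. Its proof also uses a special case of the gcd estimate of [CZ] and a zero estimate in the style of [Sh]; we prove both in the form needed.

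Section 2 recalls difference modules and holonomic modules. Section 3 gives two examples and then states the question and the results. The proofs are collected in Section 4.

**Notation.** The field $K$ is the algebraic closure of an explicitly given finitely generated extension of $\mathbb Q$. Since $K$ is countable, an object whose existence is known and whose defining property can be checked can be found by enumeration.

Put $x=(x_1,\dots,x_n)$ and $\Lambda=\mathbb Z^n$. We write $S^a$ for the shift $x\mapsto x+a$, $S_i$ for the unit shifts, and $\Delta_i=S_i-1$. The letter $l$ denotes a primitive integer linear form, and $|l|=\max_i|l_i|$. A *rational hyperplane* is given by an equation $l(x)=c$ with $c\in K$. The ring $K[x]_{\rm lin}$ is obtained from $K[x]$ by inverting all polynomials $l-c$. For an irreducible subvariety $V\subset K^n$, we denote by $\mathcal O_V$ its local ring and by $\Lambda_V$ its stabilizer. Stabilizers can be computed, and translates of hypersurfaces can be recognized [CDF].

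We write $H_i(M)$ for the homology of $\Lambda$ with coefficients in $M$. Thus $H_0(M)=M/\sum_i\Delta_iM$. If $\Lambda$ permutes the summands of $M=\bigoplus M_V$, then Shapiro's lemma gives

$$H_i(M)=\bigoplus_{\text{orbits}}H_i(\Lambda_V,M_V).\tag{1.1}$$

In particular, $H_i(M)=0$ for $i>0$ if $M$ is *supported at points*, that is, if every element has finite support as an element of a $K[x]$-module. If $\Lambda_V=\mathbb Za$, then $H_1(\Lambda_V,M_V)$ is the space of $S^a$-invariants.

## 2 Difference modules and holonomic modules

A *difference module* $\mathcal M$ is a finite-dimensional $K(x)$-space with a semilinear action of $\Lambda$. An element is *summable* if its class in $H_0(\mathcal M)$ vanishes. A hypergeometric term $h$ generates the module $K(x)h$ of rank one. Dissimilar terms are linearly independent over $K(x)$, so the problem of [CK] is the summability problem in this module.

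A basis $b$ of $\mathcal M$ is *adapted* if the matrices of all $S_i^{\pm1}$ have entries in $K[x]_{\rm lin}$. Given such a basis, we put $\mathcal M_{\rm lin}=K[x]_{\rm lin}\,b$. Poles of an element of $\mathcal M$ are the poles of its coordinates in $b$.

By the Ore–Sato theorem, see [APe], a module of rank one has an adapted generator

$$h=\alpha^x\prod_{j=1}^N\Gamma\big(\ell_j(x)+c_j\big),\tag{2.1}$$

where $\alpha$ is a character of $\Lambda$ and the gamma symbols only encode the quotients $S^ah/h$. Using the multiplication and reflection formulas, we arrange that every $\ell_j$ is primitive and that

$$\ell_i=-\ell_j\quad\Longrightarrow\quad c_i+c_j\notin\mathbb Z.\tag{2.2}$$

The term is *nondegenerate* if the forms $\ell_j$ span the space of all linear forms.

Let $A$ be the algebra generated by $K[x]$ and the shifts. With $z_i=S_i$ and $\theta_i=z_i\,\partial/\partial z_i=-x_i$, it is the algebra of differential operators on the torus $T=(K^*)^n$. Unless stated otherwise, *torsion* means torsion over $K[x]$. We use the following known facts.

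**(D1)** A finitely generated $A$-module is holonomic if and only if its growth is $O(k^n)$. Subquotients of holonomic modules and their restrictions to subtori are holonomic. A holonomic module is a vector bundle with connection on a dense open subset of $T$, and its characteristic variety is a union of conormal varieties [HTT, Chapters 2 and 3].

**(D2)** The duality $\mathbb D=\operatorname{Ext}^n_A(-,A)$ is an exact contravariant involution on holonomic modules and preserves characteristic varieties. A non-characteristic restriction is concentrated in degree zero and commutes with duality [HTT, Sections 2.4, 2.6 and 2.7]. Since $\operatorname{Ext}$ commutes with the Ore localization at $K[x]\setminus0$, the dual of a torsion module is torsion.

**(D3)** From a finite presentation one can test holonomicity, and compute the dual and the characteristic variety, by Gröbner bases. For a holonomic module one can compute restrictions to subtori, with the classes of given elements, and all cohomology modules of a direct image along a one-parameter subgroup [OT1, OT2, OTW]. In particular, $H_0$ is finite-dimensional and computable. One can also decide whether $l-c$ acts injectively, because its kernel is such a cohomology module after a twist.

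A *lattice* in $\mathcal M$ is a holonomic $A$-submodule which spans $\mathcal M$.

## 3 Summable elements

### 3.1 Two examples

**1.** Let $h=(-1)^{x_2}\Gamma(x_1)\Gamma(x_2)$ and $g=h/(x_1+x_2-1)$. Then $h=\Delta_1g-\Delta_2g$. No shift of $h$ has a pole on the line $x_1+x_2=1$. This line is distinguished because the two gamma factors cancel on it.

**2.** Let $h=\prod_{i=1}^3\alpha_i^{x_i}\Gamma(x_i)$ with $\sum_i\alpha_i^{-1}=0$. Then

$$h=\sum_{i=1}^3\alpha_i^{-1}\Delta_i\Big(\frac{h}{x_1+x_2+x_3-1}\Big).$$

The module $Ah=K[z^{\pm1}]h$ is free of rank one over $K[z^{\pm1}]$, so $h$ is not summable in $Ah$. The new pole is explained by the restriction of $Ah$ to the curve $z=t^l:=(t^{l_1},t^{l_2},t^{l_3})$. On this restriction $l(x)$ acts as $-t\,d/dt+\sum_il_i\alpha_i^{-1}t^{l_i}$, and for $l=(1,1,1)$ this operator kills $h$.

### 3.2 Main question and results

#### 3.2.1 Main question

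The examples show that denominators of certificates cannot be read off from the poles of the input. To prove that an element is not summable, one has to exclude infinitely many directions of poles.

**Theorem 3.1.** *Let $\mathcal M$ be*

*(a) a difference module of arbitrary rank in two variables, or*

*(b) a difference module of rank one in three variables.*

*There is an algorithm which, given $\mathcal M$ and $f_1,\dots,f_m\in\mathcal M$, computes the space of all $\gamma\in K^m$ such that $\sum\gamma_if_i$ is summable, together with certificates.*

The proof, in Section 4.7, combines the statements below. By the *main cases* we mean case (a), and case (b) with a nondegenerate term (2.1).

#### 3.2.2 Lattices

**Lemma 3.2.**

*(i) For $n\leq2$ every difference module has an adapted basis, and one can be found.*

*(ii) Let $P$ be generated over $A$ by a finite subset of $\mathcal M_{\rm lin}$ containing the adapted basis $b$. Then $P$ is a lattice, and a presentation of it can be computed. One can also compute finitely many orbits of rational hyperplanes and an integer $\mu$ such that elements of $P$ have poles only on these orbits, of order at most $\mu$.*

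*(iii) Given such orbits and $\mu$, one can compute a product $G$ of polynomials $l-c$ with the following property. Every $A$-submodule of $\mathcal M$ whose elements obey these bounds on poles is contained in $AG^{-1}b$.*

Part (i) is a case of a theorem of Sabbah [Sa]. The proof of the lemma is in Section 4.1.

#### 3.2.3 Lines

Let $n=3$, and let $h$ in (2.1) be nondegenerate. Denote by $Z_1$ the set of planes

$$\mu(\ell_i+c_i)-\mu'(\ell_j+c_j)=k,\qquad \ell_i\neq\pm\ell_j,\quad 0<|\mu|,|\mu'|\leq N,\tag{3.1}$$

with integers $\mu,\mu',k$. It consists of finitely many $\Lambda$-orbits.

Let $K'\supset K$ be algebraically closed, and let $Y\subset K'^3$ be a line with primitive direction $a\in\Lambda$. Choose affine coordinates $(s,\eta_1,\eta_2)$ such that $Y=\{\eta=0\}$ and $S^a$ acts by $\sigma\colon s\mapsto s+1$, fixing $\eta$. The quotient $\rho=S^ah/h$ is a unit along $Y$.

**Lemma 3.3.** *Let $B_0$ be a $K'[\eta]$-module in which every element is killed by a power of the ideal $(\eta)$. If $u\in K'(s)\otimes B_0$ satisfies $\rho\,\sigma(u)=u$, then $u$ is killed by a product of at most $N$ equations of planes of $Z_1$ which contain $Y$. In particular, $u=0$ if no such plane exists.*

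The proof is in Section 4.2.

#### 3.2.4 Nonlinear poles

**Proposition 3.4.** *In the main cases the map $H_0(\mathcal M_{\rm lin})\to H_0(\mathcal M)$ is injective. In a given finite-dimensional subspace of $\mathcal M$, one can compute the subspace of elements whose classes lie in the image of this map.*

The proof is in Section 4.3.

#### 3.2.5 One direction at a time

For an $A$-module $P$ put

$$P_l=K(l)\otimes_{K[l]}P,\qquad \mathcal K_l(P)=\ker\big(H_0(P)\to H_0(P_l)\big).$$

Thus $\mathcal K_l(P)$ consists of the classes which become summable when poles in the single direction $l$ are allowed.

**Proposition 3.5.** *In the main cases, given finitely many elements of $\mathcal M_{\rm lin}$, one can compute a presented lattice $P$ containing them with the following property. If a linear combination of these elements is summable in $\mathcal M_{\rm lin}$, then its class in $H_0(P)$ lies in $\sum_l\mathcal K_l(P)$.*

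The proof is in Section 4.4.

#### 3.2.6 A Bertini theorem

Let $I_l\subset K[z^{\pm1}]$ be the ideal generated by the elements $z^a-1$ with $l(a)=0$. Then $P/I_lP$ is the restriction of $P$ to the one-parameter subgroup $t\mapsto t^l$.

**Theorem 3.6.** *Let $n\geq2$, and let $P$ be a holonomic $A$-module without torsion. From a presentation of $P$ one can compute a finite set $\mathcal A\subset\Lambda$ of primitive vectors with the following property. If $l(a)\neq0$ for all $a\in\mathcal A$, then $P/I_lP$ has no $K[l]$-torsion, and $\mathcal K_l(P)=0$.*

No regularity of the singularities of $P$ is assumed. The proof is in Section 4.5.

#### 3.2.7 The sum over all directions

**Proposition 3.7.** *Let $n\leq3$, and let $P\subset\mathcal M$ be a presented lattice. One can compute a subspace $\mathcal K(P)\subset H_0(P)$ such that*

$$\sum_l\mathcal K_l(P)\ \subset\ \mathcal K(P)\ \subset\ \ker\big(H_0(P)\to H_0(\mathcal M)\big).$$

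The proof is in Section 4.6.

#### 3.2.8 Telescopers

Let $F$ depend on $x$ and on one more discrete variable $y$. A *telescoper* of $F$ is a nonzero recurrence operator in $y$, with coefficients rational in $y$, which maps $F$ to an element summable in $x$.

**Corollary 3.8.** *Let $F$ be a hypergeometric term with three summation variables, or an element of a difference module with two summation variables. For each $m$ one can decide whether $F$ has a telescoper of order at most $m$. If $F$ has a telescoper, one of minimal order can be computed.*

Proper hypergeometric terms always have telescopers [WZ]. The proof is in Section 4.7.

## 4 Proofs of the statements in Section 3.2

### 4.1 Lattices. Proof of Lemma 3.2

(i) For $n=1$ every basis is adapted. Let $n=2$, and fix a basis $e$. If an irreducible curve $V$ is not a rational line, then $\Lambda_V=0$, so its orbit is a copy of $\mathbb Z^2$. Only finitely many members of the orbit are poles of the matrices of $S_i^{\pm1}$.

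Outside a large box in $\mathbb Z^2$, unit shifts therefore carry the modules $\mathcal O_{V+a}\,e$ to one another. The complement of a box is connected. Hence these modules extend to a $\Lambda$-equivariant family of free $\mathcal O_{V+a}$-submodules of full rank, indexed by the whole orbit. Altogether we have changed $\mathcal O_Ve$ at finitely many curves.

The intersection of all the modules so obtained is $\Lambda$-stable, finitely generated over $K[x]_{\rm lin}$, and spans $\mathcal M$. Every point of $K^2$ lies on a rational line, so $K[x]_{\rm lin}$ is a factorial ring of dimension one, hence a principal ideal domain. The intersection is therefore free, and its basis is adapted. An adapted basis can be found by enumeration.

(ii) Let $g$ be a product of polynomials $l-c$ which clears the denominators of the generators and of the matrices of $S_i^{\pm1}$. Elements of $P$ have poles only on the orbits of the factors of $g$.

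Fix a hyperplane $H=\{l=c\}$ in one of these orbits. Choose a basis $a_1,\dots,a_n$ of $\Lambda$ with $l(a_1)=1$ and $l(a_i)=0$ for $i>1$. Let $g'$ be a common denominator of the matrices of $S^{\pm a_i}$. A lattice path from $0$ to $a$ expresses the matrix of $S^a$ as a product of shifts of these matrices. The step taken from $a'$ can contribute a pole along $H$ only if $l(a')$ lies in a certain finite set.

Choose the path as follows. Move in the direction $a_1$ until $l$ is outside this set, then make all the steps $\pm a_i$ with $i>1$, and then move monotonically along $\pm a_1$ to $a$. The resulting pole has order at most $2\deg g'$. Together with the poles of the generators, this gives $\mu$.

For a generator $v$, the elements $p(x)S^av$ with $\deg p\leq k$ and $|a|\leq k$ have poles of bounded order on $O(k)$ hyperplanes. Their coordinates have degree $O(k)$. They span a space of dimension $O(k^n)$, so $P$ is holonomic.

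To find a presentation, enumerate the relations among the generators. Begin with those which express $gS_i^{\pm1}b$ and $gv$ through $b$ with polynomial coefficients. Let $\widetilde P$ be the module defined by the relations found so far. After all shifts of $g$ are inverted, $\widetilde P$ is spanned by $b$, so the map $\widetilde P\to P$ becomes injective. Consequently $\widetilde P=P$ if and only if $\widetilde P$ is holonomic and every linear factor of $g$ acts injectively on it. This can be tested by (D3). The enumeration stops because $A$ is noetherian.

(iii) For a point $p$, let $\mathcal H(p)$ be the set of hyperplanes of the given orbits which pass through $p$. Up to translation by $\Lambda$ there are finitely many such sets, and representatives can be computed. Indeed, fix a family of equations $l_j=c_j+k_j$. The integer vectors $(k_j)$ for which they have a common solution form the empty set or a coset of a group in which $\{(l_j(a))_j:a\in\Lambda\}$ has finite index.

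Let $G$ be the $\mu$-th power of the product of the equations of all hyperplanes in the representative sets. Let $Q$ be a submodule obeying the bounds. If $\mathcal H(p)$ is a representative, then $Q_p\subset\mathcal O_p\,G^{-1}b$. Both $Q$ and $AG^{-1}b$ are $\Lambda$-stable, so $Q_p\subset(AG^{-1}b)_p$ at every point $p$. Hence $Q\subset AG^{-1}b$. ∎

### 4.2 Lines. Proof of Lemma 3.3

We may assume $u\neq0$.

**1.** The $K'(s)[\eta]$-module generated by $u$ is a finite-dimensional $\sigma$-stable subspace of $K'(s)\otimes B_0$. Its reduced echelon basis is fixed by $\sigma$, so it has the form $K'(s)\otimes B_1$ for a submodule $B_1\subset B_0$. By Nakayama's lemma $B_1$ is cyclic, with a generator $u_0$.

Put $R_0=K'[\eta]/\operatorname{Ann}u_0$. Then $u=\varphi u_0$ for a unit $\varphi$ of $K'(s)\otimes R_0$, and in this ring

$$\rho=\varphi/\sigma(\varphi).\tag{4.1}$$

**2.** Put $m_j=\ell_j(a)$, and discard the indices with $m_j=0$. Some index remains, because $h$ is nondegenerate. Write

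$$\ell_j+c_j=m_j(s-s_j+y_j),$$

where $s_j\in K'$ and $y_j$ is a linear form in $\eta$. Let $C_j\subset K'/\mathbb Z$ be the coset $s_j+\frac1{m_j}\mathbb Z$; it has $|m_j|$ elements. Up to a constant, the $j$-th gamma factor contributes to $\rho$ the product of the factors $(s-s'+y_j)^{\varepsilon_j}$. Here $\varepsilon_j=\operatorname{sign}m_j$, and $s'$ runs through a set of representatives of $C_j$.

Take the logarithmic derivative of (4.1) in $s$ and expand it into partial fractions. The right side is a difference, so for each order of pole its coefficients sum to zero over every class modulo $\mathbb Z$. For every $s_0\in K'/\mathbb Z$ we obtain

$$\sum_{j:\ s_0\in C_j}\varepsilon_j\,y_j^k=0\quad\text{in }R_0,\qquad k=0,1,2,\dots\tag{4.2}$$

**3.** Choose $i$ with $|m_i|$ maximal. The set $C_i\cap C_j$ has at most $\gcd(m_i,m_j)$ elements. So the sets $C_j$ with $|m_i|/\gcd(m_i,m_j)>N$ do not cover $C_i$. Choose $s_0\in C_i$ outside all of them, and put $J=\{j:s_0\in C_j\}$.

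At a point of $Y$ with coordinate in the class $s_0$, all the functions $\ell_j+c_j$ with $j\in J$ take integer values. By (2.2), no $j\in J$ has $\ell_j=-\ell_i$. If $\ell_j=\ell_i$, then $y_j=y_i$ and $\varepsilon_j=\varepsilon_i$. For the other $j\in J$, the equation $y_i=y_j$ defines a plane through $Y$. This plane has the form (3.1), with $\mu=m_j/\gcd(m_i,m_j)$ and $\mu'=m_i/\gcd(m_i,m_j)$.

Put $F(X)=\prod(X-y_j)$, the product being over $j\in J$ with $\ell_j\neq\ell_i$. By (4.2), $\sum_{j\in J}\varepsilon_jF(y_j)=0$ in $R_0$. This sum is a nonzero integer multiple of $F(y_i)$. Thus $F(y_i)$ kills $u$. ∎

### 4.3 Nonlinear poles. Proof of Proposition 3.4

For an irreducible hypersurface $V$ which is not a rational hyperplane, put $Q_V=\mathcal M/\mathcal O_Vb$. Taking polar parts gives an exact sequence

$$0\to\mathcal M/\mathcal M_{\rm lin}\to\bigoplus_VQ_V\to C\to0.$$

For $n=2$ we have $C=0$, since $K[x]_{\rm lin}$ is a principal ideal domain. For $n=3$ the ring $K[x]_{\rm lin}$ has dimension two, and $C$ is a direct sum over the irreducible curves which lie in no rational plane. Such a curve has trivial stabilizer.

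In both cases $H_i(C)=0$ for $i>0$. Hence, for $i=0,1$, the group $H_i(\mathcal M/\mathcal M_{\rm lin})$ embeds in $\bigoplus_{\text{orbits}}H_i(\Lambda_V,Q_V)$. It remains to show that $H_1(\Lambda_V,Q_V)=0$, and to test vanishing in $H_0(\Lambda_V,Q_V)$. Both are immediate if $\Lambda_V=0$.

Otherwise $n=3$ and $\Lambda_V=\mathbb Za$ with $a$ primitive. Then $V$ is a cylinder in the direction $a$, and $K(V)=F(s)$, where $F$ is the function field of the base curve. The order of the pole filters $Q_V$, with quotients isomorphic to $F(s)h$.

Suppose that $F(s)h$ contains a nonzero invariant. Apply Lemma 3.3 to the generic line of $V$, with $K'=B_0=\overline F$. It shows that $V$ lies in a plane of $Z_1$, which is false. So $S^a-1$ is injective on each quotient of the filtration, and $H_1(\Lambda_V,Q_V)=0$.

It follows also that a solution of $(S^a-1)g=f$ in $Q_V$ has the same pole order as $f$. Its leading coefficient is unique, and is found or excluded by Gosper's algorithm over $F$. We subtract a lift of it and continue with the next order. For a linear combination of given elements, the parametrized form of Gosper's algorithm [Ze] yields at each step linear conditions on the coefficients. ∎

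### 4.4 One direction at a time. Proof of Proposition 3.5

**1.** Let $Q\subset\mathcal M_{\rm lin}$ be an $A$-submodule which contains $b$ and equals the intersection of its localizations $Q_V$ at irreducible hypersurfaces. Put $B(Q)=\mathcal M_{\rm lin}/\sum_lQ_l$. With $l$ taken up to sign, the sequence

$$0\to\bigoplus_lQ_l/Q\to\mathcal M_{\rm lin}/Q\to B(Q)\to0\tag{4.3}$$

is exact. Indeed, an element of $Q_l\cap\sum_{l'\neq\pm l}Q_{l'}$ lies in every $Q_V$. Moreover, $B(Q)$ vanishes at the generic point of every hypersurface.

If $f\in Q$ is summable in $\mathcal M_{\rm lin}$, then its class in $H_0(Q)$ is the boundary of some $\xi\in H_1(\mathcal M_{\rm lin}/Q)$. If $\xi$ maps to zero in $H_1(B(Q))$, then (4.3) shows that this class lies in $\sum_l\mathcal K_l(Q)$.

**2.** Let $n=2$. Generate a lattice by $b$ and the given elements, and let $Q$ be the intersection of its localizations at all irreducible curves. Then $B(Q)$ is supported at points, so $H_1(B(Q))=0$. The module $Q$ obeys the bounds of Lemma 3.2(ii). By Lemma 3.2(iii) it is contained in a computable lattice $P=AG^{-1}b$. The inclusion maps $\mathcal K_l(Q)$ to $\mathcal K_l(P)$, so $P$ has the required property.

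**3.** Let $n=3$. For a rational plane $H$, let $\nu(H)$ be the number of $j$ such that $H=\{\ell_j+c_j=k\}$ for an integer $k\geq1$. Let $Z$ be a $\Lambda$-invariant nonnegative integer function on rational planes, supported on finitely many orbits. Define $Q(Z)$ as the set of $uh\in\mathcal M_{\rm lin}$ such that $u$ has a pole of order at most $\nu(H)+Z(H)$ along each $H$.

The module $Q(0)$ is the union, over $k\geq0$, of the modules $K[x]\,\alpha^x\prod_j\Gamma(\ell_j+c_j-k)$, so it is $\Lambda$-stable. Hence so is $Q(Z)$. Every localization of $Q(Z)$ at a prime ideal is free of rank one.

Choose $Z$ such that $Q=Q(Z)$ contains the given elements. Obtain $Q'$ from $Q$ by increasing $Z$ by $N$ on the planes of $Z_1$. We claim that

$$H_1(B(Q))\to H_1(B(Q'))\quad\text{is the zero map.}\tag{4.4}$$

An element of $B(Q)$ is supported on finitely many intersections of two non-parallel rational planes. These are lines $Y$ with primitive directions $a_Y\in\Lambda$. The kernel and cokernel of the map $B(Q)\to\bigoplus_YB(Q)_Y$ are supported at points. By (1.1), $H_1(B(Q))$ embeds in the direct sum, over the orbits of lines, of the spaces of $S^{a_Y}$-invariants in $B(Q)_Y$. The same holds for $Q'$, compatibly with the inclusion $Q\subset Q'$.

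Fix $Y$, with coordinates as in Section 3.2.3. The module $Q_Y$ has a generator $h/w_0(\eta)$, on which $S^{a_Y}$ acts as multiplication by $\rho$. Let $\lambda$ run through the equations of the rational planes containing $Y$. The generator identifies $B(Q)_Y$ with $K(s)\otimes B_0$, where

$$B_0=K[\eta]\big[\lambda^{-1}:\text{all }\lambda\big]\Big/\sum_\lambda K[\eta][\lambda^{-1}].$$

Each element of $B_0$ is killed by a power of $(\eta)$. Let $w$ be the $N$-th power of the product of the equations of the planes of $Z_1$ containing $Y$. By Lemma 3.3, $w$ kills all invariants in $B(Q)_Y$. Since $Q'_Y=w^{-1}Q_Y$, these invariants map to zero in $B(Q')_Y$. This proves (4.4).

By paragraph 1, a summable $f\in Q$ has its class in $\sum_l\mathcal K_l(Q')$. We take for $P$ the lattice containing $Q'$ provided by Lemma 3.2(iii). ∎

### 4.5 The Bertini theorem. Proof of Theorem 3.6

Put $P'=P/I_lP$, and suppose first that $P'$ has no $K[l]$-torsion. The quotient $(K(l)\otimes P')/P'$ is a direct sum over points of $K$, which the remaining shift permutes freely. So its first homology vanishes, and $\mathcal K_l(P)=0$. It is therefore enough to exclude torsion in $P'$.

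We write $\theta_l=\sum_il_i\theta_i$. On the curve $z=t^l$ this is the operator $t\,d/dt$.

**1. Common zeros.** We need the following estimate.

**Lemma 4.1.** *Given $e$ and $\epsilon>0$, one can compute $M$ with the following property. Let $F_1,F_2\in K[z]$ be coprime, of degree at most $e$. Let $l$ take distinct values on the exponents of the monomials of degree at most $M$. Then the greatest common divisor of $F_1(t^l)$ and $F_2(t^l)$ has at most $\epsilon|l|$ zeros in $K^*$, counted with multiplicity.*

*Proof.* Let $e_i=\deg F_i$ and $M\geq2e$. The combinations $g_1F_1+g_2F_2$ with $\deg g_i\leq M-e_i$ form a subspace of the polynomials of degree at most $M$. By coprimality its codimension is

$$\tbinom{M+n}n-\tbinom{M-e_1+n}n-\tbinom{M-e_2+n}n+\tbinom{M-e_1-e_2+n}n\ \leq\ e^2(M+1)^{n-2}.$$

Choose $M$ such that $\binom{M+n}n>\lceil2M/\epsilon\rceil\,e^2(M+1)^{n-2}$. The values of $l$ on the exponents lie in $[-M|l|,M|l|]$. Hence some interval of length $\epsilon|l|$ contains the values on more than $e^2(M+1)^{n-2}$ exponents. A nonzero combination of the corresponding monomials belongs to the ideal $(F_1,F_2)$. Its restriction to $z=t^l$ is nonzero and has at most $\epsilon|l|$ zeros in $K^*$. ∎

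**2. The set $\mathcal A$.** Put $R=\mathbb DP$. By (D2), $R$ has no nonzero torsion quotient. Fix finitely many generators of $R$; the letter $m$ denotes any one of them.

By (D1), we can find a nonzero $D\in K[z]$ and elements $e_1,\dots,e_r\in R$ which form a basis of $R[D^{-1}]$ over $K[z^{\pm1},D^{-1}]$. We arrange that $D\theta_ie_j$ and $Dm$ have polynomial coordinates. Let $E\geq1$ bound the degrees of these coordinates and of $D$. Induction on $k$ shows that, for a polynomial $u$ of degree at most $k$,

$$D^{k+1}u(\theta)m\ \text{ has polynomial coordinates of degree at most }E(k+1).\tag{4.5}$$

The elements $z_i^jm$, $j\geq0$, are dependent over $K[\theta]$, since otherwise $R$ would have growth at least $k^{n+1}$. Isolating the lowest or the highest term of a relation, we find nonzero polynomials $f_i^\pm$ such that

$$f_i^\pm(\theta)\,m\in\sum_{j\geq1}z_i^{\pm j}K[\theta]\,m.\tag{4.6}$$

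Let $d$ bound their degrees.

Let $D_0$ be the product of the distinct irreducible factors of $D$ other than the variables $z_i$. Choose $G_0\in K[z]$, coprime to $D_0$, which vanishes on the projections of those components of the characteristic variety of $P$ whose projection to $T$ has codimension at least two. Put

$$\delta=2drE+1,\qquad \epsilon=\frac1{2E(2d+\delta)}.$$

Take $M$ from Lemma 4.1 with $e=\deg D_0+\deg G_0$, and large enough that $M\geq E$ and $M\geq rE(r+1)$. Let $\mathcal A$ be the set of primitive vectors with entries of absolute value at most $M$.

From now on $l(a)\neq0$ for all $a\in\mathcal A$. Then $l$ takes distinct values on the exponents of the monomials of degree at most $M$. In particular, $D(t^l)\neq0$.

**3. Bad points.** Call $\tau\in K^*$ *bad* if both $D_0$ and $G_0\,\theta_lD_0$ vanish at $\tau^l$. At any other point the curve is non-characteristic for $P$. Indeed, the fibre of the characteristic variety there is either zero or contained in the line spanned by $dD_0$, and in the latter case $\theta_lD_0\neq0$ at the point.

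An irreducible factor $q$ of $D_0$ does not divide $\theta_lq$, because $l$ is not constant on its exponents. So $D_0$ and $G_0\,\theta_lD_0$ are coprime. If $D_0(t^l)$ has order $\mu$ at a bad point, then the greatest common divisor of the two restrictions has order at least $\max(1,\mu-1)\geq\mu/2$ there. Lemma 4.1 gives

$$\beta:=\sum_{\tau\text{ bad}}\operatorname{ord}_\tau D(t^l)\ \leq\ 2E\epsilon|l|=\frac{|l|}{2d+\delta}.\tag{4.7}$$

**4. A solution along the curve.** Suppose that $P'$ has $K[l]$-torsion. Then $\theta_l$ has an eigenvector in $P'$, and it generates a submodule isomorphic to $t^{-c}K[t^{\pm1}]$ for some $c\in K$.

Remove the bad points and dualize this inclusion, using (D2). We obtain a nonzero linear map $\phi\colon R\to K(t)$ such that

$$\phi(z^av)=t^{l(a)}\phi(v),\qquad \phi(\theta_lv)=\Theta\,\phi(v),\qquad \Theta:=t\frac d{dt}+c.$$

The functions $\phi(v)$ have poles only at $0$, at $\infty$ and at bad points. The map extends to $R[D^{-1}]$. We shall prove that $\phi=0$.

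**5. The ends of the curve.** We claim that there is an integer $k_0$ such that

$$\operatorname{ord}_0\phi(u(\theta)m)\geq k_0,\qquad\operatorname{ord}_\infty\phi(u(\theta)m)\geq k_0\qquad\text{for all polynomials }u.\tag{4.8}$$

The elements $m,\theta_lm,\dots,\theta_l^rm$ are dependent over $K(z)$. By (4.5) and Cramer's rule there is a nontrivial relation

$$\sum_az^ap_a(\theta_l)\,m=0\quad\text{in }R[D^{-1}],$$

in which the monomials $z^a$ have degree at most $rE(r+1)$. Applying $u(\theta)$ and then $\phi$, we get

$$\sum_at^{l(a)}p_a(\Theta)\,\phi\big(u(\theta+a)m\big)=0.\tag{4.9}$$

Among the exponents with $p_a\neq0$, exactly one, say $a_0$, minimizes $l$. Choose $k_0$ such that $p_{a_0}(c+k)\neq0$ for all integers $k<k_0$.

We use induction on $\deg u$. The polynomials $u(\theta+a)-u(\theta)$ have smaller degree, so their contribution to (4.9) has order at least $l(a_0)+k_0$ at $0$. If $\phi(u(\theta)m)$ had order $k<k_0$, then the term with $a=a_0$ would contain $t^{l(a_0)+k}$ with a nonzero coefficient. No other term could cancel it. This proves the first inequality. The second follows in the same way from the exponent which maximizes $l$, after decreasing $k_0$ if necessary.

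**6. Counting zeros and poles.** Choose $i$ with $|l_i|=|l|$. Multiplying successively by shifts of $f_i^\pm$ and using (4.6), we obtain nonzero polynomials $g_k^\pm$ of degree at most $dk$ such that

$$g_k^\pm(\theta)m\in\sum_{j\geq k}z_i^{\pm j}K[\theta]m.$$

For the inductive step, multiply by the shift of $f_i^\pm$ which becomes $f_i^\pm$ when moved past $z_i^{\pm k}$, and apply (4.6) to the term with $j=k$.

Put $m_k=g_k^+(\theta)g_k^-(\theta)m$, and consider $\phi(u(\theta)m_k)$ with $\deg u\leq\delta k$. By (4.8), its orders at $0$ and at $\infty$ are each at least $k|l|+k_0$. By (4.5) and (4.7), the total order of its poles in $K^*$ is at most

$$\big((2d+\delta)k+1\big)\beta+O(1)\ \leq\ k|l|+O(1),$$

where the constants do not depend on $k$ or $u$. The orders of a nonzero rational function sum to zero. Therefore, for large $k$,

$$\phi(u(\theta)m_k)=0\qquad\text{whenever }\deg u\leq\delta k.\tag{4.10}$$

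**7. A zero estimate.** We show that for large $k$ the restriction on $\deg u$ in (4.10) can be dropped.

Let $W$ be the $K(z)$-span of $K[\theta]m_k$ in $K(z)\otimes R$. The spans of the derivatives of order at most $j$ increase strictly with $j$ until they reach $W$. So $W$ has a basis $v_1,\dots,v_s$ consisting of derivatives of $m_k$ of order at most $r$. If $W=0$, there is nothing to prove.

Let $\Omega$ be a nonzero maximal minor of the coordinate matrix of the vectors $D^{2dk+r+1}v_j$. By (4.5), $\deg\Omega\leq rE(2dk+r+1)$. For any $w\in K[\theta]m_k$, Cramer's rule gives

$$\Omega\,w=\sum_jq_jv_j,\qquad q_j\in K[z^{\pm1},D^{-1}].\tag{4.11}$$

Fix $\tau\in K^*$ with $D(\tau^l)\neq0$. Define the Taylor series

$$\Phi(v)=\sum_\gamma\phi(\partial_z^\gamma v)(\tau)\,\frac{(z-\tau^l)^\gamma}{\gamma!},\qquad v\in R[D^{-1}].$$

By the Leibniz rule, $\Phi$ is linear over $K[z^{\pm1},D^{-1}]$. By (4.10), each $\Phi(v_j)$ vanishes to order greater than $\delta k-r$. By (4.11), so does $\Omega\,\Phi(w)$.

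Since $\delta>2drE$, for large $k$ this order exceeds $\deg\Omega$. Hence $\Phi(w)$ has zero constant term, that is, $\phi(w)(\tau)=0$. This holds for infinitely many $\tau$, so $\phi(w)=0$.

**8.** Thus $\phi$ vanishes on $Am_k$, for each generator $m$ and large $k$. The quotient of $R$ by the sum of these submodules is generated by torsion elements. It is therefore a torsion module, and hence zero. So $\phi=0$, a contradiction. ∎

### 4.6 The sum over all directions. Proof of Proposition 3.7

We use induction on $n$. For $n=1$ the lattice $P$ has no torsion, so $\mathcal K_l(P)=0$, as at the beginning of Section 4.5. We put $\mathcal K(P)=0$.

Let $n=2$ or $3$, and compute $\mathcal A$ by Theorem 3.6. For $a\in\mathcal A$, let $K[x']$ be the ring of $S^a$-invariant polynomials. The module $P^a=P/(S^a-1)P$ is holonomic in the $n-1$ variables $x'$, and $H_0(P^a)=H_0(P)$. By relations of the form (4.6), $\mathcal N=K(x')\otimes P^a$ has finite dimension. It is a difference module, computable by Gröbner bases over $K(x')$. Choose an adapted basis of $\mathcal N$ by Lemma 3.2(i).

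The image of $P^a$ lies in $\mathcal N_{\rm lin}$. This is clear in one variable. In two variables, $P^a$ would otherwise have a nonzero image in the sum $\bigoplus Q_V$ of Section 4.3. Multiplying by polynomials, we would find in this image a nonzero element of a single $Q_V$. Since $\Lambda_V=0$, it would generate a submodule of growth at least $k^3$, contrary to (D1).

Let $L^a\subset\mathcal N$ be the lattice generated by the image of $P^a$ and the adapted basis. Lemma 3.2(ii) provides a presentation of it. We define $\mathcal K(P)$ as the sum, over $a\in\mathcal A$, of the preimages of $\mathcal K(L^a)$ under the maps

$$H_0(P)=H_0(P^a)\to H_0(L^a).$$

A class in such a preimage vanishes in $H_0(\mathcal N)=H_0(K(x')\otimes P)$, and hence in $H_0(\mathcal M)$. This proves the second inclusion.

For the first, suppose that $\mathcal K_l(P)\neq0$. By Theorem 3.6, $l(a)=0$ for some $a\in\mathcal A$. Then $l\in K[x']$ and $\mathcal K_l(P)=\mathcal K_l(P^a)$. This space maps into $\mathcal K_l(L^a)$, which lies in $\mathcal K(L^a)$ by induction. ∎

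### 4.7 The algorithm. Proofs of Theorem 3.1 and Corollary 3.8

**1. The main cases.** Choose an adapted basis. By Proposition 3.4, compute the space of combinations of $f_1,\dots,f_m$ whose classes come from $\mathcal M_{\rm lin}$. It contains all summable combinations. For each member of a basis of this space, find by enumeration an element of $\mathcal M_{\rm lin}$ with the same class.

Compute the lattice $P$ of Proposition 3.5 for these elements, and the space $\mathcal K(P)$ of Proposition 3.7. Let $f$ be a linear combination of the elements found. If $f$ is summable in $\mathcal M$, then it is summable in $\mathcal M_{\rm lin}$ by Proposition 3.4, so its class lies in $\mathcal K(P)$. The converse holds by Proposition 3.7. Membership in $\mathcal K(P)$ is a computable linear condition. Certificates for a basis of the summable combinations are then found by enumeration.

**2. Degenerate terms in three variables.** After a change of basis of $\Lambda$, no $\ell_j$ involves $x_1$. All quotients $S^ah/h$ then lie in $F=K(x_2,x_3)$. Partial fractions with respect to $x_1$ give

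$$\mathcal M=F[x_1]h\ \oplus\ \bigoplus_V\bigoplus_{k\geq1}\mathcal M_{V,k}.$$

Here $V$ runs through the irreducible surfaces whose equation involves $x_1$. If $v\in\overline F$ is a root of this equation, then $\mathcal M_{V,k}$ consists of the traces of the fractions $u\,h/(x_1-v)^k$ with $u\in F(v)=K(V)$. The shifts permute these summands and preserve $k$, because their multipliers do not involve $x_1$.

The operator $\Delta_1$ is surjective on $F[x_1]h$. By (1.1), summability in $\mathcal M$ is therefore equivalent to finitely many vanishing conditions in the groups $H_0(\Lambda_V,K(V)h)$.

- If $\Lambda_V=0$, the condition is a zero test.
- If $\Lambda_V$ has rank one, it is decided by the parametrized Gosper algorithm over the function field of a curve.
- If $\Lambda_V$ has rank two, then $V$ is a rational plane, and case (a) applies.

Theorem 3.1 is proved.

**3. Telescopers.** Let $k$ be the finitely generated field of coefficients of the input, and take $K=\overline{k(y)}$. Apply Theorem 3.1 to the shifts of $F$ in $y$ by $0,1,\dots,m$. A telescoping relation over $K$ yields one over $k(y)$, by applying a $k(y)$-linear projection $K\to k(y)$ which does not kill all of its coefficients. This decides the existence of a telescoper of order at most $m$. Taking $m=0,1,2,\dots$ in turn gives one of minimal order. ∎
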